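\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Prog}{Prog}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title[A short proof for relative Lonely Runner spectra]{A short proof of the structure theorem for relative Lonely Runner spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $D(T)$ for the $L^\infty$-distance between a subtorus $T$ of $(\R/\Z)^n$ and $(1/2,\ldots,1/2)$. Jain and Kravitz proved that, as $T$ runs through the proper $1$-dimensional subtori of a proper $2$-dimensional subtorus $U$, the differences $D(T)-D(U)$ are the reciprocals of the terms of finitely many arithmetic progressions, up to finitely many exceptions. Trakulthongchai extended this to codimension-$1$ subtori in every dimension.

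We give a self-contained two-page proof of both results. A convexity argument expresses $1/(D(T)-D(U))$ as a maximum of linear forms, and a divisibility argument in the style of Euclid determines the values of such a maximum on primitive vectors. The proof needs no approximation on circles, no exceptional half-lines, and no sieve.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lonely Runner Conjecture}
Suppose that $n$ runners leave a common point of a circular track of length $1$ with constant nonzero integer speeds. Wills \cite{wills} and Cusick \cite{cusick} conjectured that at some moment all of them are at distance at least $1/(n+1)$ from that point.

The positions of the runners trace out a $1$-dimensional subtorus of $(\R/\Z)^n$. For any subtorus $T$, put
$$D(T):=\min_{x \in T}\, \max_{1 \leq j \leq n} \|x_j-1/2\|,$$
where $\|\cdot\|$ is the distance to the nearest integer. Call $T$ \emph{proper} if one of its points has no zero coordinate, or equivalently if $D(T)<1/2$. The conjecture then says that $D(T) \leq 1/2-1/(n+1)$ whenever $T$ is proper and $1$-dimensional.

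\subsection{Relative Lonely Runner spectra}
Kravitz \cite{kravitz} began the study of the set of all of these values $D(T)$, and Giri and Kravitz \cite{GK} traced its accumulation points to subtori of higher dimension. This led Jain and Kravitz \cite{JK} to define the \emph{relative spectra}
$$\cS_k(U):=\{D(T): T \text{ is a proper $k$-dimensional subtorus of } U\}$$
of a subtorus $U$. For instance, the values
\begin{equation}\label{eq:fan-sun}
D(\langle (8,4s+3,4s+11,4s+19) \rangle_\R)=\frac14+\frac{1}{16s+60}
\end{equation}
found by Fan and Sun \cite{FS} all belong to $\cS_1(U)$ for a single $2$-dimensional $U$ with $D(U)=1/4$.

\subsection{Main result}
Let $\N:=\{1,2,\ldots\}$ and $\Prog(\alpha,\beta):=\{\alpha s+\beta: s \in \Z_{\geq 0}\}$. We give a new proof of the following theorem, according to which the shape of \eqref{eq:fan-sun} is the general rule.

\begin{theorem}\label{thm:main}
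Let $n \geq m \geq 2$, and let $U$ be a proper $m$-dimensional subtorus of $(\R/\Z)^n$. For some $N \geq 0$ and some $\alpha_1,\beta_1,\ldots,\alpha_N,\beta_N \in \Q_{>0}$, the symmetric difference of $\cS_{m-1}(U)$ and
$$\bigcup_{i=1}^N \bigl(D(U)+1/\Prog(\alpha_i,\beta_i)\bigr)$$
is finite. Moreover, for all but finitely many $(m-1)$-dimensional subtori $T \subseteq U$, the value $D(T)$ either equals $D(U)$ or lies in this union.
\end{theorem}

The case $m=2$ is the main theorem of Jain and Kravitz \cite[Theorem 1.1]{JK}, together with the strengthening that they note after it. The extension to larger $m$ is due to Trakulthongchai \cite[Theorem 1.3]{trak}. The dimension plays no role in our argument, so the reader may keep $m=2$ in mind throughout.

\subsection{Comparison with previous work}
Like both earlier proofs, ours has two stages. One first finds a formula for $D(T)$ in terms of a primitive integer vector describing $T$, and then determines which values the formula takes. We simplify each stage.

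In the first stage, Jain and Kravitz restrict $D$ to finitely many circles in $U$, describe the intersection of $T$ with each circle, and approximate the minimum on that circle by equally spaced points \cite[Sections 2.2--2.3]{JK}. The result for a circle is valid only when $T$ meets it sufficiently often. The parameter plane is therefore cut into sectors and exceptional half-lines, which are analyzed separately; Cordella \cite{cordella} makes the thresholds explicit in an example. Trakulthongchai describes $T$ by a normal vector and obtains the circles from edges of polytopes. That proof quotes the approximation lemma \cite[Lemma 2.5]{JK} and again partitions the parameters according to a threshold for each circle \cite[Lemmas 2.1--2.5]{trak}.

We also use normal vectors and edges of polytopes, but we ask only when a growing sublevel set of $D$ first touches $T$. The answer is the single formula \eqref{eq:F}, and the circles, the approximation lemma and the partition by thresholds all drop out. The closest precedent is the work of Yi, Gill, Kim and Bu \cite{YGKB}, who use such sets to obtain exact formulas on two particular subtori of $(\R/\Z)^4$. Maxima of linear forms also appear in their formulas for four and six speeds.

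In the second stage, Jain and Kravitz count the primitive vectors on a long segment by M\"obius inversion, with estimates for the totient and divisor functions \cite[Lemma 2.7]{JK}. Trakulthongchai decomposes a general rational polyhedron as a polytope plus a cone and likewise searches along long segments \cite[Lemma 2.7]{trak}. We keep the idea of moving along a segment, but we write down a primitive vector on it directly. The vector comes from the textbook device for lifting a unimodular row from $\Z/s\Z$ to $\Z$. The observation that makes this work is that, once small primes have been excluded by a congruence, the device moves us only a short distance. We also use the usual subsequence proof of Dickson's lemma \cite{dickson}.

\subsection{Organization of the paper}
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:example}, which is not needed for the proof, applies the formula to the torus behind \eqref{eq:fan-sun}.

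\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof strategy}
Choose $u_1,\ldots,u_n \in \Z^m$ such that $x \mapsto (u_1 \cdot x,\ldots,u_n \cdot x)$ induces an isomorphism $(\R/\Z)^m \to U$. The function
$$f(x):=\max_j \|u_j \cdot x-1/2\|$$
on $\R^m$ is continuous and $\Z^m$-periodic, and its minimum is $d:=D(U)<1/2$.

We say that a prime \emph{divides} an integer vector if it divides every coordinate, and that the vector is \emph{primitive} if no prime divides it. The $(m-1)$-dimensional subtori of $U$ are the images $T_a$ of the sets
$$H_a:=\{x \in \R^m: a \cdot x \in \Z\}$$
for primitive $a \in \Z^m$, and $D(T_a)$ is the minimum of $f$ on $H_a \cap [0,1]^m$. (When $m=2$, the subtorus with direction $(A,B)$ has $a=(B,-A)$.) Since $H_a$ consists of parallel hyperplanes at spacing $1/|a|$, it passes within $1/|a|$ of any fixed minimizer of $f$. Hence, as in \cite{GK},
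\begin{equation}\label{eq:limit}
D(T_a) \to d \quad \text{as } |a| \to \infty.
\end{equation}

We will see that for small $\eps$ the set $\{f \leq d+\eps\}$ is made of polytopes whose vertices move linearly with $\eps$. A polytope avoids $H_a$ exactly when all of its vertices lie strictly between the same two consecutive hyperplanes. Solving these inequalities for $\eps$ expresses $1/(D(T_a)-d)$ as a maximum of linear forms in $a$. It then remains to find the values of this maximum at primitive vectors.

\subsection{Sublevel sets and the first point of contact}
We use the standard fact that the section of a convex polytope by a hyperplane through none of its vertices is the convex hull of the points where the hyperplane crosses the edges.

\begin{lemma}\label{lem:sublevel}
There are $0<\eta \leq 1/2-d$ and finite nonempty sets $E_1,\ldots,E_r \subseteq \Q^m \times \Q^m$ such that, for $0 \leq \eps<\eta$, the polytopes
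$$P_i(\eps):=\conv\{z+\eps w: (z,w) \in E_i\}$$
satisfy $P_i(0) \subseteq P_i(\eps)$ and have union $\{x \in [0,1]^m: f(x) \leq d+\eps\}$.
\end{lemma}

\begin{proof}
The region $\{(x,y): x \in [0,1]^m,\ f(x) \leq y \leq 1/2\}$ is the union of the rational polytopes
$$\{(x,y) \in [0,1]^m \times [0,1/2]: |u_j \cdot x-h_j-1/2| \leq y \text{ for all } j\}, \qquad h \in \Z^n,$$
only finitely many of which are nonempty. Call $y$ the \emph{height}. The horizontal sections of each polytope increase with $y$ up to $y=1/2$. The smallest height of any vertex is $d$ and the largest is $1/2$; let $d+\eta$ be the smallest one exceeding $d$. Let $Q_1,\ldots,Q_r$ be the polytopes with a vertex at height $d$. The others have no points below height $d+\eta$.

For $0<\eps<\eta$, the hyperplane $y=d+\eps$ contains no vertex of $Q_i$. The edges that it crosses are those joining a vertex $(z,d)$ to a vertex $(z',y')$ with $y'>d$, and it crosses such an edge at $x=z+\eps w$, where $w:=(z'-z)/(y'-d)$. Let $E_i$ be the set of these pairs $(z,w)$. Then the section of $Q_i$ at height $d+\eps$ is $P_i(\eps)$.

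The section at height $d$ contains $P_i(0)$ and is contained in $P_i(\eps)$ for all $0<\eps<\eta$. Letting $\eps \to 0$ shows that it equals $P_i(0)$.
\end{proof}

\begin{proposition}\label{prop:formula}
There are finitely many cosets $C_\theta$ of a subgroup of $\Z^m$, each with a function $F_\theta$ that is a maximum of finitely many rational linear forms, such that the following hold for primitive $a \in \Z^m$.
\begin{enumerate}
\item We have $D(T_a)>d$ if and only if $a$ lies in some $C_\theta$.
\item If $a \in C_\theta$ and $D(T_a)<d+\eta$, then $F_\theta(a)=1/(D(T_a)-d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $D(T_a)>d$ if and only if $H_a$ misses every $P_i(0)$. By convexity, this means that each $P_i(0)$ lies in a strip $\nu_i<a \cdot x<\nu_i+1$ with $\nu_i \in \Z$. Equivalently, there are integers $\nu_i$ and numbers $\theta_z \in (0,1)$ such that
\begin{equation}\label{eq:coset}
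a \cdot z=\nu_i+\theta_z \quad \text{for all $i$ and all $(z,w) \in E_i$.}
\end{equation}
Here $\theta_z$ is the fractional part of $a \cdot z$. The points $z$ are rational, so only finitely many tuples $\theta=(\theta_z)$ occur, and they are rational. For each of them, let $C_\theta$ be the set of all $a \in \Z^m$ that satisfy \eqref{eq:coset} for some integers $\nu_i$. This is a coset of the subgroup defined by the same condition with every $\theta_z$ replaced by $0$. We have proved (1).

Now let $a \in C_\theta$ be primitive, and let $0<\eps<\eta$. We have $D(T_a)>d+\eps$ if and only if $H_a$ misses every $P_i(\eps)$. Since $P_i(\eps)$ is convex and contains $P_i(0)$, this happens if and only if every $P_i(\eps)$ lies in the same strip as $P_i(0)$, that is,
$$0<\theta_z+\eps\, a \cdot w<1 \quad \text{for all } (z,w) \in E:=E_1 \cup \cdots \cup E_r.$$
These inequalities say precisely that $\eps F_\theta(a)<1$, where
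\begin{equation}\label{eq:F}
F_\theta(a):=\max_{(z,w) \in E}\, \max\left\{\frac{a \cdot w}{1-\theta_z},\ \frac{-a \cdot w}{\theta_z}\right\}.
\end{equation}
Suppose that $\delta:=D(T_a)-d$, which is positive by (1), is less than $\eta$. Then $\eps F_\theta(a)<1$ holds for $0<\eps<\delta$ and fails for $\eps=\delta$. Hence $\delta F_\theta(a)=1$.
\end{proof}

\subsection{Values at primitive vectors}

\begin{lemma}\label{lem:primitive}
Let $C$ be a coset of a subgroup $L \subseteq \Z^m$, and let $F=\max_j \ell_j$ be a maximum of finitely many rational linear forms. The set of positive values of $F$ at primitive vectors of $C$ has finite symmetric difference with a finite union of progressions $\Prog(\alpha,\beta)$ with $\alpha,\beta \in \Q_{>0}$.
\end{lemma}

\begin{proof}
After scaling $F$, we may assume that the forms have integer coefficients. Fix one of them, say $\ell$, and set
$$K:=\{x \in \R^m: F(x)=\ell(x)>0\}, \qquad V:=\{\ell(a): a \in C \cap K \text{ is primitive}\} \subseteq \N.$$
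The set $K$ is closed under addition and under multiplication by positive scalars. It suffices to prove the conclusion for $V$, and we may assume that $V$ is infinite. We will find $b \in L \cap K$ and $R \in \N$ such that
\begin{equation}\label{eq:step}
\ell(a+kb) \in V \quad \text{whenever $a \in C \cap K$ is primitive and $k \geq \ell(a)$ is a multiple of $R!$.}
\end{equation}
This is enough, because it shows that if $V$ meets a residue class modulo $R!\,\ell(b)$, then $V$ contains all large elements of that class.

For any such $b,R,a,k$, the vector $c:=a+kb$ lies in $C \cap K$. Since $c \equiv a \pmod{R!}$ and $a$ is primitive,
\begin{equation}\label{eq:rough}
\text{every prime dividing $c$ is larger than $R$.}
\end{equation}

\emph{Case 1: $C$ is not contained in the rational span of $L$.} Then some integer linear form vanishes on $L$ and takes a constant positive value on $C$; let $R$ be this value. To find $b$, take a sequence $a_1,a_2,\ldots$ in $C \cap K$ along which $\ell$ strictly increases. Every sequence of nonnegative integers has a nondecreasing subsequence, so we may assume that each $\ell-\ell_j$ is nondecreasing along our sequence. Then $b:=a_2-a_1$ lies in $L \cap K$. Any prime dividing $c$ would divide $R$, contrary to \eqref{eq:rough}. So $c$ is primitive, and \eqref{eq:step} holds.

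\emph{Case 2: $C$ is contained in the rational span of $L$.} Then $gC \subseteq L$ for some $g \in \N$. Take distinct primitive vectors $a_1,a_2 \in C \cap K$; neither is a positive multiple of the other. The vectors
$$b:=g\,\ell(a_2)\,a_1 \quad \text{and} \quad b':=g\,\ell(a_1)\,a_2$$
lie in $L \cap K$, and $e:=b'-b$ satisfies $e \neq 0$ and $\ell(e)=0$. Choose $R$ larger than $\ell(b)$ and larger than every prime dividing $e$. We must show that $V$ contains
$$s:=\ell(c)=\ell(a)+k\ell(b) \leq kR.$$

This is clear if $c$ is primitive. Otherwise, by \eqref{eq:rough}, some prime $q>R$ divides $c$ and hence $s$. Let $t$ be the product of the primes that divide $s$ but do not divide $c$. Then $1 \leq t \leq s/q<k$, so
$$c+te=a+(k-t)b+tb'$$
lies in $C \cap K$, and $\ell(c+te)=s$. A prime $p$ dividing $c+te$ must therefore divide $s$. But every prime $p \mid s$ divides exactly one of $c$ and $te$: if $p \nmid c$, then $p \mid t$; and if $p \mid c$, then $p \nmid t$, while $p \nmid e$ by \eqref{eq:rough}. Thus $c+te$ is primitive, and $s \in V$.
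\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:limit}, all but finitely many primitive vectors $a$ satisfy $D(T_a)<d+\eta \leq 1/2$, and in particular have $T_a$ proper. Proposition~\ref{prop:formula} therefore shows that $\cS_{m-1}(U)$ has finite symmetric difference with
$$\bigcup_\theta\, \{d+1/F_\theta(a): a \in C_\theta \text{ is primitive and } F_\theta(a)>0\}.$$
Applying Lemma~\ref{lem:primitive} to each pair $C_\theta,F_\theta$ gives the first assertion. The second follows because, by \eqref{eq:limit}, each value other than $d$ is attained by only finitely many $T_a$.
\end{proof}

\subsection{Remarks on the proof}

\subsubsection{Finding the progressions}
As in \cite{JK}, the progressions can be found by a finite calculation. The data in Proposition~\ref{prop:formula} come from explicit polytopes. In Lemma~\ref{lem:primitive}, Case 1 works with any $b \in L \cap K$, and Case 2 works with any distinct $b,b' \in L \cap K$ satisfying $\ell(b)=\ell(b')$. Linear programming either finds such vectors or shows that there are none, in which case $V$ is finite. The proof of \eqref{eq:step} uses only that no prime $p \leq R$ divides $a$, which is a congruence condition. So deciding which classes modulo $R!\,\ell(b)$ meet $V$ amounts to testing finitely many systems of linear inequalities and congruences for integer solutions.

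\subsubsection{Other functions}
The particular form of $f$ was used only in Lemma~\ref{lem:sublevel}. Suppose instead that $f$ is a $\Z^m$-periodic function that is affine, with rational coefficients, on each of finitely many rational polytopes with union $[0,1]^m$. The regions above the pieces of its graph, cut off at a rational height exceeding $\max f$, are rational polytopes with increasing sections. The same proof then describes the minima of $f$ on codimension-$1$ subtori, which recovers \cite[Theorem 1.7]{trak}.

\section{Computing a relative spectrum}\label{sec:example}
To illustrate \eqref{eq:F}, we rederive \cite[Proposition 4.2]{JK}, whose original proof tabulates sector decompositions for twelve residue classes. An exact formula on this torus, with no exceptions, is given in \cite{YGKB}.

\begin{proposition}
For the subtorus $U=\{(x,y,x-y,x+y)\}$ of $(\R/\Z)^4$, the sets $\cS_1(U)$ and $1/4+1/\Prog(8,12)$ differ by finitely many elements.
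\end{proposition}

\begin{proof}
At a point $(1/2+\xi,1/2+\zeta)$ of the unit square, $f \leq 1/4$ holds if and only if $|\xi|,|\zeta| \leq 1/4$ and $\bigl||\xi|-|\zeta|\bigr| \geq 1/4$. So $d=1/4$, and the minimizers are $\pm(1/4,1/2)$ and $\pm(1/2,1/4)$ modulo $\Z^2$. Near $z=(1/4,1/2)$, the set $\{f \leq 1/4+\eps\}$ is the triangle with vertices $z+\eps w$ for
$$w \in \{(1,0),\ (-1,2),\ (-1,-2)\}.$$
Let $a=(a_1,a_2)$ be primitive with $D(T_a)>1/4$, and let $G(a_1,a_2)$ be the contribution of this triangle to the maximum \eqref{eq:F}. The triangle at $-z$ contributes the same amount, so by symmetry $F_\theta(a)=\max\{G(a_1,a_2),G(a_2,a_1)\}$. Note that $\theta_z$ is the fractional part of $(a_1+2a_2)/4$.

If $\theta_z=1/2$, then $a_2$ is odd, $4 \mid a_1$, and $G=2|a_1|+4|a_2|$. If $\theta_z=1/4$, then the three numbers $a \cdot w$ are odd. The relation $2(1,0)+(-1,2)+(-1,-2)=0$ gives $\max_w (a \cdot w) \leq 3\max_w(-a \cdot w)$, and hence $G=4\max_w(-a \cdot w)$. The case $\theta_z=3/4$ follows on replacing $a$ by $-a$. In every case $G \equiv 4 \pmod 8$, so $F_\theta(a) \equiv 4 \pmod 8$.

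Conversely, take $a=(a_1,-4s-11)$ with $a_1 \in \{4,8\}$ and $s \geq 0$. The fractional parts at $(1/4,1/2)$ and $(1/2,1/4)$ are $1/2$ and $1/4$, so
$$F_\theta(a)=\max\{2a_1+16s+44,\ 16s+44\}.$$
This equals $16s+52$ or $16s+60$, and these numbers include all large integers congruent to $4$ modulo $8$. (The choice $a_1=8$ is the family \eqref{eq:fan-sun}.) Proposition~\ref{prop:formula} and \eqref{eq:limit} finish the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cordella} F. Cordella, Odd denominators in the Lonely Runner spectrum for six speeds. Preprint arXiv:2609.03444 (2026).

\bibitem{cusick} T. W. Cusick, View-obstruction problems. \emph{Aequationes Math.} \textbf{9} (1973), 165--170.

\bibitem{dickson} L. E. Dickson, Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. \emph{Amer. J. Math.} \textbf{35} (1913), 413--422.

\bibitem{FS} H. T. Fan and A. Sun, Amending the Lonely Runner Spectrum Conjecture. \emph{Electron. J. Combin.} \textbf{33}(1) (2026), \#P1.38.

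\bibitem{GK} V. Giri and N. Kravitz, The structure of Lonely Runner spectra. arXiv:2304.01462.

\bibitem{JK} V. Jain and N. Kravitz, Relative Lonely Runner spectra. \emph{Comb. Theory} \textbf{6}(1) (2026), \#1. Statement numbers refer to arXiv:2411.12684.

\bibitem{kravitz} N. Kravitz, Barely lonely runners and very lonely runners: a refined approach to the Lonely Runner Problem. \emph{Comb. Theory} \textbf{1} (2021), \#17.

\bibitem{trak} T. Trakulthongchai, Arithmetic structure of Lonely Runner spectra. Preprint arXiv:2611.38398 (2026).

\bibitem{wills} J. M. Wills, Zwei S\"atze \"uber inhomogene diophantische Approximation von Irrationalzahlen. \emph{Monatsh. Math.} \textbf{71} (1967), 263--269.

\bibitem{YGKB} H. Yi, K. Gill, R. Kim, and B. Bu, Barely lonely runners: four to seven speeds and short odd relations. Preprint arXiv:2610.40694 (2026).

\end{thebibliography}

\end{document}
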